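\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title[Corepresentability and Reflexivity for DGAs]{Corepresentability and the Failure of Reflexivity for Finite Dimensional Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fdmod}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm{perf}}}
\newcommand{\Dc}{\mathcal{D}_{\mathrm{cf}}}
\newcommand{\Ds}{\mathcal{D}_{\mathrm{sf}}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hR}{\widehat{R}}

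\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{cons}[prop]{Construction}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{abstract}
Goodbody showed that the semisimple quotient of a finite dimensional differential graded algebra detects perfect modules, and reduced a corepresentability problem to a condition on the Koszul dual. We prove that this condition always holds, over any field. We then disprove the two natural extensions of these results. There is a graded algebra of dimension 12 which is not reflexive. There is also a proper differential graded algebra for which the cohomologically finite modules, even taken all together, do not detect perfection.
\end{abstract}

\maketitle
\tableofcontents

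\section{Introduction}

The perfect and bounded derived categories of a finite dimensional algebra determine one another. A complex is perfect once its derived tensor product with the simples is finite dimensional, and the finite cohomological functors on the bounded derived category are those corepresented by perfect complexes (see \cite{Che18}). It is natural to ask how much of this survives for a differential graded algebra (DGA) $A$ over a field $k$ which is proper, meaning that $H^\ast(A)$ is finite dimensional. The role of the bounded derived category is then played by the category $\Dc(A)$ of modules with finite dimensional cohomology.

Following Kuznetsov and Shinder \cite{KS25}, a proper DGA is reflexive if every DG functor $\Dc(A) \to \D^b(k)$ is corepresented by a perfect module. Proper connective DGAs are reflexive \cite{KS25,Goo26}. So are proper coconnective DGAs with semisimple $H^0$, and finite dimensional graded gentle algebras \cite{BGO25}. In each of these cases $\Dc(A)$ is generated by simple modules.

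A finite dimensional DGA (fd DGA) is one whose underlying complex is finite dimensional. It has a semisimple quotient $A/J_-$, constructed by Orlov \cite{Orl20} from the radical $J$, and we write $\Ds(A) \subseteq \Dc(A)$ for the thick subcategory which this quotient generates. Assuming that $A/J$ is separable, Goodbody proved that a module $M$ is perfect if $M \Lt_A A/J_-$ has finite dimensional cohomology \cite[Theorem 1.2]{Goo24a}. He deduced that the DG functors $\Ds(A) \to \D^b(k)$ are all corepresented by perfect modules if and only if the Koszul dual
\[
A^! := \RHom_A(A/J_-,A/J_-)
\]
satisfies $\Dc(A^!) \subseteq \Dp(A^!)$ \cite[Theorem 1.4]{Goo24a}. Whether this condition can fail was left open. Our first result removes the condition and the separability assumption, and it applies to functors with no enhancement.

\begin{theorem} \label{introcorep}
Let $A$ be a fd DGA over any field. Every finite cohomological functor $\Ds(A) \to \fdmod k$ is isomorphic to $\Hom_{\D(A)}(M,-)$ for some $M \in \Dp(A)$. Every DG functor $\Ds(A) \to \D^b(k)$ is quasi-isomorphic to $\RHom_A(M,-)$ for some $M \in \Dp(A)$.
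\end{theorem}

Reflecting perfection is the case in which the functor is known in advance to be corepresented by some object of $\D(A)$. Koszul duality now takes a symmetric form.

\begin{theorem} \label{introkos}
For every fd DGA $A$ there are equivalences
\[
\Ds(A) \simeq \Dp(A^!) \quad \text{ and } \quad \Dp(A) \simeq \Dc(A^!).
\]
\end{theorem}

Two stronger statements suggest themselves. The first is that $\Ds(A)$ may be replaced by $\Dc(A)$ in Theorem \ref{introcorep}, so that every fd DGA is reflexive. This is false.

\begin{theorem} \label{intrononrefl}
Over every field there is a graded algebra $A$ of dimension $12$, concentrated in non-negative degrees, which is not reflexive when viewed as a DGA with zero differential. The category $\Dc(A)$ is not generated as a thick subcategory by any one object. In particular $\Ds(A) \neq \Dc(A)$.
\end{theorem}

We know of no earlier example of a proper DGA which is not reflexive. Efimov \cite{Efi20} found a module over a fd DGA which has finite dimensional cohomology but no finite dimensional model. That property does not by itself exclude a module from the thick subcategory $\Ds(A)$.

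The second statement is that reflecting perfection holds for every proper DGA. There is no semisimple quotient in this generality, so we allow all of $\Dc(A^{op})$ as test modules. Even this weakest version is false.

\begin{theorem} \label{introproper}
Suppose $k$ is not algebraic over a finite field. There is a proper DGA $A$ and a module $M \in \Dc(A)$ which is not perfect, such that $M \Lt_A N$ has finite dimensional total cohomology for every $N \in \Dc(A^{op})$.
\end{theorem}

We start from Schulz's module over a quantum exterior algebra \cite{Sch94}, which Hu, Shende and Wang recently used to build a proper DGA that does not cogenerate its derived category \cite{HSW26}. This module is not perfect, and it passes the test for some $N$ but fails it for $N = k$. We enlarge the algebra so that no module for which the test fails can be extended to the larger algebra. We do not know whether the restriction on $k$ is necessary.

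\section{Preliminaries on Finite Dimensional DGAs}

Modules are right DG modules unless we say otherwise. We put $h(N) := \dim_k H^\ast(N)$ and call $N$ \emph{finite} if $h(N) < \infty$. The $k$-dual is written $(-)^\vee$, and we use freely that $\RHom_A(M,N^\vee) \simeq (M \Lt_A N)^\vee$. A module is \emph{built from $n$ copies of $T$} if it is an iterated extension of at most $n$ shifts of $T$. A DGA is \emph{regular} if its perfect derived category has a strong generator.

For a fd DGA $A$, let $J$ be the radical of the underlying algebra. For a graded ideal $I$ put $I_- := \{x \in I \mid d(x) \in I\}$. The category $\Ds(A)$ is the thick subcategory of $\D(A)$ generated by the modules with finite dimensional underlying complex. It is exchanged with $\Ds(A^{op})$ by $(-)^\vee$.

\begin{theorem} \label{orlov}
Let $A$ be a fd DGA with $J^n = 0$.
\begin{enumerate}
\item The DG ideal $J_-$ is nilpotent, and $A/J_-$ is derived equivalent to a product of finite dimensional division algebras \cite[Proposition 2.16]{Orl20}. In particular its finite modules are perfect.
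\item $\Ds(A) = \thick(A/J_-)$ \cite[Section 2]{Goo24a}.
\item The Auslander algebra $\End_A\big(\bigoplus_{i=1}^n A/(J^i)_-\big)$ is a regular fd DGA \cite[Theorem 2.19]{Orl20}.
\end{enumerate}
\end{theorem}

\begin{defn}
A $k$-linear cohomological functor $H$ on a triangulated category, of either variance, is \emph{finite} if $\bigoplus_n H(X[n])$ is finite dimensional for every $X$.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{BV03}}] \label{bvdb}
If $E$ is a proper regular DGA, then every finite cohomological functor $\Dp(E)^{op} \to \fdmod k$ is representable.
\end{theorem}

\begin{defn}[\cite{KS25}]
A proper DGA $A$ is \emph{reflexive} if every DG functor $\Dc(A) \to \D^b(k)$ is quasi-isomorphic to $\RHom_A(M,-)$ for some $M \in \Dp(A)$.
\end{defn}

The original definition also asks that $M \mapsto \RHom_A(M,-)$ be fully faithful. This is automatic for proper DGAs \cite[Lemma 3.14]{KS25}.

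We need one standard form of the perturbation lemma. Let $S = \bigoplus_{n \geq 0} S_n$ be a graded algebra with a second grading, called weight, such that $S_0 = k$ and each $S_n$ is finite dimensional. Write $\hS = \prod_n S_n$, with the product formed in each cohomological degree separately.

\begin{lemma} \label{perturb}
Let $N$ be a finite complex. Suppose $X = \prod_n N \otimes S_n$ is a DG $\hS$-module with differential $d_N \otimes 1 + \delta$, where $\delta$ raises weight. Then there is a homotopy equivalence of DG $\hS$-modules from $X$ to a module whose underlying graded module is $H^\ast(N) \otimes \hS$. Modulo positive weight it is a quasi-isomorphism $N \to H^\ast(N)$. The same holds for left modules.
\end{lemma}

\begin{proof}
A deformation retraction of $N$ onto $H^\ast(N)$ induces an $\hS$-linear deformation retraction of $(X, d_N \otimes 1)$ onto $H^\ast(N) \otimes \hS$. Apply the perturbation lemma \cite{Cra04} to $\delta$. The resulting series converge because $\delta$ raises weight, and their terms are $\hS$-linear.
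\end{proof}

\section{A Corepresentability Result}

We first recall that perfection is reflected along any nilpotent quotient. This is a routine d\'evissage, which we include because it shows that separability is not needed.

\begin{lemma} \label{nilp}
Let $I$ be a nilpotent DG ideal of a DGA $A$ and let $M \in \D(A)$. If $M \Lt_A A/I$ is perfect over $A/I$, then $M$ is perfect. In particular, if $A$ is a fd DGA and $M \Lt_A A/J_-$ is finite, then $M$ is perfect.
\end{lemma}

\begin{proof}
We show that $\RHom_A(M,-)$ preserves the sum of any family of modules $N_t$. If the $N_t$ are $A/I$-modules, this follows from the adjunction $\RHom_A(M,-) \simeq \RHom_{A/I}(M \Lt_A A/I,-)$. In general, filter $N_t$ by the submodules $N_tI^j$. These filtrations have bounded length and commute with sums, and their factors are $A/I$-modules. The last claim follows from Theorem \ref{orlov}(1).
\end{proof}

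\begin{lemma} \label{phantom}
Let $f \colon Y \to G$ be a morphism in $\D(A)$ with $G$ finite. If $fg = 0$ for every morphism $g \colon C \to Y$ with $C$ perfect, then $f = 0$.
\end{lemma}

\begin{proof}
We may take $Y$ semi-free, so that it is a filtered union of finitely generated semi-free submodules $C$. Since $G \simeq G^{\vee\vee}$, we have
\[
\Hom_{\D(A)}(Y,G) = H^0(Y \otimes_A G^\vee)^\vee = \varprojlim_C H^0(C \otimes_A G^\vee)^\vee = \varprojlim_C \Hom_{\D(A)}(C,G). \qedhere
\]
\end{proof}

Passing to the Auslander algebra is the method of \cite[Proposition 6.9]{KS25} and \cite{Goo24a}. The next result shows that representability descends from it without any smoothness assumption on $\Ds(A)$.

\begin{prop} \label{descend}
Let $E$ be a proper regular DGA, let $e \in E^0$ be a closed idempotent, and put $A = eEe$ and $\mathcal{S} = \thick(Ee) \subseteq \D(A)$. Every finite cohomological functor $H \colon \mathcal{S}^{op} \to \fdmod k$ is represented by an object of $\mathcal{S}$.
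\end{prop}

\begin{proof}
The functor $X \mapsto Xe$ sends $\Dp(E)$ to $\mathcal{S}$. By Theorem \ref{bvdb} there are $G \in \Dp(E)$ and $\xi \in H(Ge)$ such that
\begin{equation} \label{universal}
\Hom_{\D(E)}(X,G) \longrightarrow H(Xe), \qquad f \longmapsto H(fe)(\xi)
\end{equation}
is bijective for all $X \in \Dp(E)$. The element $\xi$ also defines a natural transformation $\alpha \colon \Hom_{\D(A)}(-,Ge) \to H$ on $\mathcal{S}$. The map (\ref{universal}) factors through $\alpha_{Xe}$, so $\alpha_{Xe}$ is surjective.

Let $C \in \Dp(A)$ and $X = C \Lt_A eE$. Then $Xe \simeq C$, and the map $\Hom_{\D(E)}(X,G) \to \Hom_{\D(A)}(C,Ge)$ is bijective by adjunction. Hence $\alpha_C$ is bijective.

Now let $Y \in \mathcal{S}$ and suppose $\alpha_Y(f) = 0$. If $g \colon C \to Y$ has perfect source, then $\alpha_C(fg) = 0$ and so $fg = 0$. Lemma \ref{phantom} gives $f = 0$. Thus $\alpha$ is injective on every object, and so its cokernel is a cohomological functor. This cokernel vanishes on all shifts of $Ee$, and therefore on $\mathcal{S}$.
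\end{proof}

\begin{theorem} \label{corep}
Let $A$ be a fd DGA.
\begin{enumerate}
\item Every finite cohomological functor $\Ds(A)^{op} \to \fdmod k$ is represented by an object of $\thick(A^\vee)$.
\item Every finite cohomological functor $\Ds(A) \to \fdmod k$ is corepresented by a perfect module.
\item Every DG functor $\Ds(A) \to \D^b(k)$ is quasi-isomorphic to the functor $\RHom_A(M,-)$ for a perfect module $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the Auslander algebra and $e$ the projection onto the summand $A$. Then $eEe = A$ and $Ee = \bigoplus_i A/(J^i)_-$, so $\thick(Ee) = \Ds(A)$. By Proposition \ref{descend}, a functor as in (1) is represented by some $G \in \Ds(A)$. As the functor is finite, so is
\[
\RHom_A(A/J_-,G) \simeq (A/J_- \Lt_A G^\vee)^\vee.
\]
Lemma \ref{nilp} for $A^{op}$ shows that $G^\vee$ is perfect, which proves (1). Part (2) follows from (1) for $A^{op}$ by applying $(-)^\vee$.

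If $F$ is a DG functor, then $H^0F$ is corepresented by a perfect module $M$. A cocycle of $F(M)$ representing the universal element gives a DG natural transformation $\RHom_A(M,-) \to F$, and this is a quasi-isomorphism.
\end{proof}

This proves Theorem \ref{introcorep}. Section 6 of \cite{Goo24b} gives a criterion for reflexivity under the hypothesis $\Ds(A) = \Dc(A)$. We see that this hypothesis is enough by itself.

\begin{cor}
A fd DGA with $\Ds(A) = \Dc(A)$ is reflexive.
\end{cor}

\section{Koszul Duality}

Since $A/J_-$ generates $\Ds(A)$, the functor $\Phi := \RHom_A(A/J_-,-)$ is an equivalence $\Ds(A) \simeq \Dp(A^!)$. Theorem \ref{introkos} is therefore a consequence of the following.

\begin{theorem}
Let $A$ be a fd DGA. Every finite left or right $A^!$-module is perfect, and there is an equivalence
\[
\Phi(- \Lt_A A^\vee) \colon \Dp(A) \xrightarrow{\sim} \Dc(A^!).
\]
\end{theorem}

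\begin{proof}
Let $L \in \Dc(A^!)$. By Theorem \ref{corep}(1), the finite functor $\Hom_{\D(A^!)}(\Phi(-),L)$ is represented by some $G \in \thick(A^\vee)$. The universal element is a morphism $\Phi(G) \to L$. Evaluating at the shifts of $A/J_-$ shows that it is a quasi-isomorphism. Conversely $\Phi(A^\vee) \simeq (A/J_-)^\vee$ is finite. So $\Phi$ restricts to an equivalence $\thick(A^\vee) \simeq \Dc(A^!)$. Since $\RHom_A(A^\vee,A^\vee) \simeq A$, the functor $-\Lt_A A^\vee$ is an equivalence $\Dp(A) \simeq \thick(A^\vee)$.

If $L$ is a finite left module, then by Theorem \ref{corep}(2) the functor $H^0(- \Lt_{A^!} L)$ on $\Dp(A^!)$ is corepresented by some $X \in \Dp(A^!)$. The universal element is a quasi-isomorphism $\RHom_{A^!}(X,A^!) \to L$, so $L$ is perfect.
\end{proof}

\section{A Finite Dimensional DGA which is not Reflexive} \label{nonrefl}

Both of our counterexamples use the following algebra. The first relation is a homogeneous form of the relation $vu = 1$ studied by Jacobson \cite{Jac50}, and the words $u^iav^j$ imitate his matrix units.

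\begin{defn} \label{defS}
Let
\[
S := k\langle u,v,z,a \rangle / (vu - z^2,\ vz - zv,\ zu - uz,\ au,\ va),
\]
with the weight grading by word length. Let $S^\vee = \bigoplus_n S_n^\vee$ be its graded dual.
\end{defn}

\begin{lemma} \label{Sbasics}
The words containing none of $vu, vz, zu, au, va$ form a basis of $S$. The algebra $S$ is Koszul, and its quadratic dual has dimensions $1,4,5,2$ in weights $0,1,2,3$ and vanishes in higher weights. Moreover
\begin{equation} \label{orth}
a\,v^i z^m u^j a = 0 \quad \text{whenever } i \neq j.
\end{equation}
\end{lemma}

\begin{proof}
The five words are the leading terms of the relations for a degree-lexicographic order with $v > z > u$. The only overlaps are $vzu$ and $vau$, and both resolve. So we have a PBW basis, $S$ is Koszul, and the quadratic dual has a basis indexed by the empty word, the letters, the five leading words and the two overlaps \cite[Chapter 4]{PP05}. Finally, $v^iz^mu^j$ is a left multiple of $v$ if $i > j$ and a right multiple of $u$ if $i < j$.
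\end{proof}

For the rest of this section $u,v,z$ have cohomological degree $0$ and $a$ has degree $1$. Let $A$ be the opposite of the quadratic dual of $S$. It has generators $\bar u, \bar v, \bar z$ of degree $1$ and $\bar a$ of degree $0$, subject to the vanishing of
\[
\bar u^2,\ \ \bar v^2,\ \ \bar a^2,\ \ \bar v\bar u,\ \ \bar z^2 + \bar u \bar v,\ \ \bar z \bar u + \bar u \bar z,\ \ \bar z \bar v + \bar v \bar z,\ \ \bar a \bar u,\ \ \bar a \bar z,\ \ \bar z \bar a,\ \ \bar v \bar a.
\]
It is a local algebra of dimension $12$. We give it the zero differential, so that $\Ds(A) = \thick(k)$.

The Koszul complex $P = S^\vee \otimes A$, with differential
\[
d(f \otimes \lambda) = \sum_{x \in \{u,v,z,a\}} f(x \cdot -) \otimes \bar x \lambda,
\]
is a semi-free resolution of $k$ \cite[Chapter 2]{PP05}. For $f \in S_n^\vee$ and $x \in \{u,v,z\}$ put
\[
x(f \otimes \lambda) = f(- \cdot x) \otimes \lambda, \qquad a(f \otimes \lambda) = (-1)^n f(- \cdot a) \otimes \lambda.
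\]
These operators are closed and $A$-linear, satisfy the relations of $S$, and lower the weight of $f$. They therefore define a map of DGAs $\hS \to \End_A(P)$. For any $A$-module $N$ we obtain a DG $\hS$-module
\[
X(N) := \Hom_A(P,N) \cong \prod\nolimits_n N \otimes S_n
\]
whose differential has the form required in Lemma \ref{perturb}.

The completion contains square-zero elements which are far from any element of $S$. We use these to twist the differential of $P$.

\begin{defn}
For $m \geq 0$ let
\[
w := \sum_{i \geq 1} u^{2i^2} a\, v^{2i^2+1} \in \hS^1, \qquad w_m := z^m w.
\]
Then $w_m^2 = 0$ by (\ref{orth}). Let $N_m$ be the $A$-module $(P, d + w_m)$.
\end{defn}

\begin{lemma} \label{Nm}
We have $H^\ast(N_m) = k$, and $X(N_m)$ is homotopy equivalent to $\hS$ with differential $\sigma \mapsto w_m\sigma$.
\end{lemma}

\begin{proof}
The total weight on $S^\vee \otimes A$ is preserved by $d$ and lowered by $w_m$. The weight filtration of $N_m$ is exhaustive and bounded below, with associated graded complex $P$. So $H^\ast(N_m)$ is spanned by the class of $1 \otimes 1$.

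The action on $P$ gives a map of DG modules $(\hS, w_m) \to X(N_m)$. Compose it with the homotopy equivalence of Lemma \ref{perturb}. The result is a map between modules which are free of rank one as graded modules. It is multiplication by an element of $\hS^0$ with non-zero constant term, so it is an isomorphism.
\end{proof}

We now build functors which distinguish the $N_m$ from $k$. The ring $\hS^0$ surjects onto the commutative domain $O = k[[u,v,z]]/(uv - z^2)$. Let $K$ be the fraction field of $O$ and consider the $K$-bimodule
\[
W := K \otimes_{\hS^0} \hS^1 \otimes_{\hS^0} K.
\]
The following is proved in Appendix \ref{app}.

\begin{lemma} \label{free}
The map $K \otimes_k K \to W$, $\alpha \otimes \beta \mapsto \alpha w \beta$, is injective.
\end{lemma}

Let $\mathcal{C}$ be the category of pairs $(V,\theta)$, where $V$ is a right $K$-vector space and $\theta \colon V \to V \otimes_K W$ is $K$-linear. The functor $-\otimes_K W$ is exact and preserves sums, and every object is the union of its subobjects of countable dimension. So $\mathcal{C}$ is a Grothendieck category.

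Let $T_m = (K, g \mapsto w_m g)$. This object is simple. A morphism $T_m \to T_{m'}$ is an element $g \in K$ with $w_{m'}g = gw_m$. By Lemma \ref{free} this means $z^{m'} \otimes g = gz^m \otimes 1$. Hence $\End(T_m) = k$, and the $T_m$ are isomorphic neither to each other nor to $(K,0)$. Let $(I_m,\theta_m)$ be an injective hull of $T_m$.

\begin{lemma} \label{mult}
Let $(V,\theta) \in \mathcal{C}$ with $\dim_K V < \infty$. The map
\[
\Hom_K(V,I_m) \longrightarrow \Hom_K(V,I_m \otimes_K W), \qquad \varphi \longmapsto \theta_m \varphi - (\varphi \otimes 1)\theta
\]
is surjective. The $k$-dimension of its kernel is the multiplicity of $T_m$ as a composition factor of $(V,\theta)$.
\end{lemma}

\begin{proof}
Given $g$ in the target, make $I_m \oplus V$ an object of $\mathcal{C}$ by $(i,x) \mapsto (\theta_m i + gx, \theta x)$. The inclusion of $I_m$ has a retraction, whose restriction to $V$ is a preimage of $g$. The kernel is $\Hom_{\mathcal{C}}(V,I_m)$. This is exact in $V$, equals $k$ for $V = T_m$, and vanishes on all other simple objects.
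\end{proof}

Let $Y_m$ be the complex $\theta_m \colon I_m \to I_m \otimes_K W$ in degrees $0$ and $1$. It is a DG $\hS$-module in which $\hS^0$ acts through $K$, an element $\sigma \in \hS^1$ acts by $i \mapsto i \otimes \sigma$, and $\hS^{\geq 2}$ acts as zero. Define a contravariant DG functor on $A$-modules by
\[
H_m(N) := \Hom_{\hS}(X(N),Y_m).
\]

\begin{prop} \label{Hm}
If $N$ is finite, then $H_m(N)$ is finite for every $m$ and acyclic for all but finitely many $m$. Moreover $h(H_m(k)) = 0$ and $h(H_m(N_m)) = 1$.
\end{prop}

\begin{proof}
By Lemma \ref{perturb} we may replace $X(N)$ by a module $(V \otimes \hS, \partial)$ with $V = H^\ast(N)$. The differential has components $V^n \to V^{n+1-i} \otimes \hS^i$ for $i \geq 0$. The component with $i = 1$, multiplied by $(-1)^n$, makes $V^n \otimes K$ an object of $\mathcal{C}$. The components with $i \geq 2$ do not contribute to the differential of $\Hom_{\hS}(V \otimes \hS, Y_m) = \bigoplus_n \Hom_k(V^n,Y_m)$. So this complex has a finite filtration whose factors are shifts of the two-term complexes of Lemma \ref{mult} for the objects $V^n \otimes K$. These objects have finitely many composition factors, which proves the first claim. For $N = k$ the only object is $(K,0)$. For $N = N_m$ it is $T_m$, by Lemma \ref{Nm}.
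\end{proof}

\begin{proof}[Proof of Theorem \ref{intrononrefl}]
By Proposition \ref{Hm}, $F = H_0(-)^\vee$ is a non-zero DG functor $\Dc(A) \to \D^b(k)$ which vanishes on $\thick(k)$, and in particular on $A$. If $F \simeq \RHom_A(M,-)$ with $M$ perfect, then $\RHom_A(M,A) \simeq 0$ and so $M \simeq 0$. This is a contradiction, so $A$ is not reflexive.

Given $G \in \Dc(A)$, choose $m$ such that $H_m(G)$ is acyclic. Then $H_m$ vanishes on $\thick(G)$, so $N_m \notin \thick(G)$.
\end{proof}

\begin{remark}
Here $A$ is proper and coconnective with $H^0(A) = k[\bar a]/(\bar a^2)$. So the semisimplicity of $H^0$ cannot be dropped from the theorem of \cite{BGO25} quoted in the introduction.
\end{remark}

\section{Reflecting Perfection Fails for Proper DGAs}

Fix $q \in k^\times$ which is not a root of unity. Such an element exists exactly when $k$ is not algebraic over a finite field. Let
\[
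\Lambda := k\langle x,y\rangle/(x^2,\ y^2,\ yx + qxy), \qquad R := k\langle s,r \rangle/(rs - qsr),
\]
where $x,y$ have degree $1$ and $s,r$ have degree $0$. The completion $\hR$ is a Noetherian domain, so its finitely generated modules have a rank. In this section the dual of a complete module means its continuous dual.

If $Z$ is a right $R$-module in which each element is killed by a power of $(s,r)$, let
\[
\kappa(Z) := Z \otimes \Lambda, \qquad d(\zeta \otimes \lambda) = \zeta s \otimes x\lambda + \zeta r \otimes y \lambda.
\]
This is a semi-free $\Lambda$-module. We extend the exact functor $\kappa$ to bounded complexes by totalising. Put $V_n = R/(s^n,r^n)$ and $\mathfrak{p} = \hR/\hR(r-s)$, and define
\[
\Pi_n := \kappa(V_n^\vee), \qquad F := \kappa\big((\hR/(r))^\vee\big), \qquad M_0 := \kappa(\mathfrak{p}^\vee).
\]
The module $\Pi_n$ is perfect, and $F$ is the periodic resolution of $\Lambda/x\Lambda$. The module $M_0$ is a graded form of Schulz's module. It is not perfect, since $M_0 \otimes_\Lambda k = \mathfrak{p}^\vee$ is infinite dimensional. The algebra $V_n$ is local with simple socle, so $V_n^\vee \cong V_n$ as a right module.

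\begin{lemma} \label{dichotomy}
Let $N$ be a finite left $\Lambda$-module. Either $M_0 \otimes_\Lambda N$ is finite, or $h(\Pi_n \otimes_\Lambda N) \geq n^2 - O(n)$ as $n \to \infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{perturb} to $\prod_n R_n \otimes N$ with the differential $g \otimes \nu \mapsto g \otimes d\nu + gs \otimes x\nu + gr \otimes y\nu$. We obtain a bounded complex $\mathcal{N}$ of finitely generated free left $\hR$-modules such that $\kappa(Z) \otimes_\Lambda N \simeq Z \otimes_{\hR} \mathcal{N}$ for every $Z$. Below, $f$ denotes a non-zero element of $\hR$ and $m$ the weight of its lowest term.

Suppose first that $H^\ast(\mathcal{N})$ is torsion. We have $\mathfrak{p} = k[[s]]$ with $r \cdot s^l = q^ls^{l+1}$. So $f \cdot s^l \equiv \phi(q^l)s^{l+m}$ modulo $s^{l+m+1}$, for a non-zero polynomial $\phi$ depending only on $f$. As $\phi(q^l) \neq 0$ for large $l$, the action of $f$ on $\mathfrak{p}$ has finite dimensional kernel and cokernel. Thus $\Tor_i^{\hR}(\mathfrak{p}^\vee,T)$ is finite dimensional for $T = \hR/\hR f$ and all $i$. Any finitely generated torsion module $T$ is a quotient of a finite sum of such modules, with finitely generated torsion kernel. By induction on $i$, the same conclusion holds for every such $T$. It follows that the bounded complex $\mathfrak{p}^\vee \otimes_{\hR} \mathcal{N}$ is finite.

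Now suppose that $H^i(\mathcal{N})$ has positive rank for some $i$. Order monomials by weight and then lexicographically, and let $s^br^c$ be the least monomial of $f$. The elements $s^{b'}r^{c'}f$ with $b+b' < n$ and $c+c' < n$ have distinct least monomials in $V_n$. Hence $\dim V_n/V_nf \leq mn$. A finitely generated module $L$ has a free submodule with torsion quotient, so $\dim V_n \otimes_{\hR} L \leq n^2 \rk L + O(n)$. Apply this to the images of the differentials of $\mathcal{N}$. It bounds the ranks of the differentials of $V_n \otimes_{\hR} \mathcal{N}$, and gives
\[
\dim H^i(V_n \otimes_{\hR} \mathcal{N}) \geq n^2 \rk H^i(\mathcal{N}) - O(n). \qedhere
\]
\end{proof}

There is an isomorphism $\Lambda \cong \Lambda^{op}$ exchanging $x$ and $y$. It turns a right module $Y$ into a left module, which we call $Y^\tau$.

\begin{lemma} \label{mirror}
The complex $F \otimes_\Lambda F^\tau$ is finite, and $\Pi_n^\tau \cong \Hom_\Lambda(\Pi_n,\Lambda)$.
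\end{lemma}

\begin{proof}
We have $F^\tau \simeq \Lambda/\Lambda y$, which is free of rank one over $k[x]/(x^2)$. The differential of $F$ involves only $x$, and so $h(F \otimes_\Lambda F^\tau) = 1$.

The left module $\Pi_n^\tau$ is free on $V_n^\vee \cong V_n$, with $d\zeta = x \otimes \zeta r + y \otimes \zeta s$. The left module $\Hom_\Lambda(\Pi_n,\Lambda)$ is free on $V_n$, with $d\zeta = -x \otimes s\zeta - y \otimes r\zeta$. The anti-automorphism $s \mapsto -r$, $r \mapsto -s$ of $V_n$ identifies the two.
\end{proof}

The module $\Pi_n$ has $n^2$ free generators. The next result says that, along a sequence of values of $n$ and up to a small error, it can be obtained from far fewer copies of one fixed bimodule. Put
\[
n_j := j^4, \qquad b_j := (2j+2)^3 n_j \qquad (j \geq 1),
\]
so that $b_j/n_j^2 \to 0$.

\begin{prop} \label{compress}
There are a proper DGA $B$, a finite $B$-module $Q$, a $B$-$\Lambda$-bimodule $G$ lying in $\thick(F)$ as a $\Lambda$-module, and a morphism
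\[
p \colon Q \Lt_B G \longrightarrow \bigoplus_{l \geq 1} \Pi_{n_l}
\]
in $\D(\Lambda)$ with the following property. For each $j$ there are a $B$-module $Q_j$ built from $b_j$ copies of $B$, and morphisms $Q_j \to Q$ and $\Pi_{n_j} \to Q_j \Lt_B G$, such that the composite
\[
\Pi_{n_j} \longrightarrow Q_j \Lt_B G \longrightarrow Q \Lt_B G \xrightarrow{\ p\ } \bigoplus_l \Pi_{n_l}
\]
factors through the summand $\Pi_{n_j}$, by a map whose cone is built from $6n_j$ copies of $\Lambda$.
\end{prop}

\begin{proof}
We use the algebra $S$ of Definition \ref{defS}, now placed in cohomological degree $0$. The elements $c_j := u^jav^j$ have weight $2j+1$. By (\ref{orth}) they satisfy $c_ic_j = 0$ for $i \neq j$. When $j$ is fixed we write $n = n_j$.

\emph{Step 1: detecting the powers of $c_j$.} Let $U_j = k[u,z]/(u,z)^{2j+1}$, with $u$ and $z$ acting by multiplication. Let $v$ send $u^iz^m$ to $u^{i-1}z^{m+2}$ for $i > 0$, and to $0$ for $i = 0$. Let $a$ send $z^{2j}$ to $1$ and all other monomials to $0$. This defines a left $S$-module. The element $c_j$ acts as the projection onto the monomial $u^j$, and the image of $c_i$ lies in $ku^i$.

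Define a linear map $\pi_j \colon \hS \to k[e]/(e^n)$ as follows. If $\sigma$ has weight $(2j+1)m$ with $0 \leq m < n$, then $\pi_j(\sigma)$ is $e^m$ times the coefficient of $u^j$ in $\sigma \cdot u^j \in U_j$. In all other weights $\pi_j$ is zero. Then
\begin{equation} \label{pi}
\pi_j(1) = 1, \qquad \pi_j(c_j\sigma) = e\,\pi_j(\sigma), \qquad \pi_j(c_i\sigma) = 0 \quad (i \neq j).
\end{equation}
Let $I_j \subseteq S$ be spanned by the homogeneous elements which kill $u^j \in U_j$ or have weight at least $(2j+1)n$. It is a graded left ideal, $\pi_j(\hS I_j) = 0$, and
\[
\dim S/I_j \leq (2j+1)n \dim U_j \leq b_j.
\]

\emph{Step 2: a complex of bimodules.} For $\gamma \in \hS$ with zero constant term, let $C(\gamma) = \hS[[s]]$. It is an $R$-$S$-bimodule in which $S$ acts by right multiplication, $s$ acts by multiplication, and $r \cdot \sigma s^i = q^i\gamma\sigma s^i$. Put
\[
\gamma_0 = \sum_j c_j, \qquad \gamma_1 = \sum_j q^{n_j}c_j, \qquad f = \sum_j c_js^{n_j}, \qquad g = \sum_j c_j^{n_j+1}.
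\]
The $c_j$ are orthogonal, so left multiplication by $f$ is a bimodule map $C(\gamma_1) \to C(\gamma_0)$. Left multiplication by $g$ is an endomorphism of each $C(\gamma_i)$ and commutes with $f$. We obtain a complex in degrees $-2,-1,0$,
\[
C \colon \quad C(\gamma_1) \xrightarrow{(g,\,f)} C(\gamma_1) \oplus C(\gamma_0) \xrightarrow{(f,\,-g)} C(\gamma_0).
\]
Let $C_j$ be the complex of left $R$-modules given by the same formulas with $k[[e]]$, $e$, $q^ne$, $s^n$, $e^n$ in place of $\hS$, $\gamma_0$, $\gamma_1$, $f$, $g$. It is a Koszul complex over $k[[e,s]]$ and resolves $k[e,s]/(e^n,s^n)$. We identify the latter with $V_n$ by $e^ms^i \mapsto s^ir^m$.

Sending $e^ms^i$ to $c_j^{m+1}s^i$, $c_j^{m+2}s^i$ and $c_j^{m+3}s^i$ in degrees $-2$, $-1$ and $0$ respectively defines an $R$-linear chain map $\iota_j \colon C_j \to C$. By (\ref{pi}), the rule $\sigma s^i \mapsto \pi_j(\sigma)s^i$ in degree $0$ defines an $R$-linear chain map $\pi_j \colon C \to V_n$. We have $\pi_j\iota_l = 0$ for $l \neq j$. The map $\pi_j\iota_j$ is the augmentation followed by multiplication by $e^3$, whose kernel and cokernel have dimension at most $3n$.

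Let $T = \kappa(C^\vee)$, which is an $S$-$\Lambda$-bimodule. The image of $\iota_l$ lies in weights at least $2l+1$, so each element of $C^\vee$ is killed by almost all $\iota_l^\vee$. We therefore have morphisms in $\D(\Lambda)$
\[
\Pi_{n_j} \xrightarrow{\kappa(\pi_j^\vee)} T \xrightarrow{\ p\ } \bigoplus_l \kappa(C_l^\vee) \simeq \bigoplus_l \Pi_{n_l}.
\]
The composite factors through $\Pi_{n_j}$, by a map whose cone is built from $6n_j$ copies of $\Lambda$. The first map lands in the submodule $\Hom_S(S/I_j,T)$ of elements killed by $I_j$.

\emph{Step 3: passing to the Koszul dual of $S$.} By Lemma \ref{Sbasics}, the left $S$-module $k$ has a finite resolution $L$ by finitely generated graded free modules. Put
\[
B = \End_S(L)^{op}, \qquad Q = L, \qquad G = \Hom_S(L,T).
\]
Then $B$ is proper and $Q$ is finite. Over $S$, the module $T$ is a bounded complex whose terms are sums of copies of $S^\vee$. Since $\RHom_S(k,S^\vee) \simeq k$, we have $G \simeq \Hom_S(k,T)$. The elements $\gamma_0,\gamma_1,f,g$ act as zero on $C \otimes_S k$, so
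\[
G \simeq F \oplus F[-1]^{\oplus 2} \oplus F[-2] \quad \text{in } \D(\Lambda).
\]
The evaluation map $Q \Lt_B \Hom_S(L,-) \to \mathrm{id}$ is invertible on the localising subcategory generated by the compact object $L \simeq k$. This subcategory contains $S^\vee$, which is a union of finite dimensional graded submodules, and so it contains $T$. Thus $Q \Lt_B G \simeq T$.

Finally let $Q_j = \RHom_S(S/I_j,L)$, with the map to $Q = \RHom_S(S,L)$ induced by $S \to S/I_j$. The module $S/I_j$ is built from $b_j$ copies of $k$. So $Q_j$ is built from $b_j$ copies of $B$, and composition gives an isomorphism $Q_j \Lt_B G \simeq \RHom_S(S/I_j,T)$. Under it, $Q_j \Lt_B G \to Q \Lt_B G$ becomes the natural map to $T$. By Step 2, $\kappa(\pi_j^\vee)$ factors through this map.
\end{proof}

\begin{cons} \label{bigA}
Replace $Q$ by a semi-free module and $G$ by a semi-free bimodule, and put $Y = Q \otimes_B G$. Applying $\tau$ gives a DGA $B' = B^{op}$, a $\Lambda$-$B'$-bimodule $G'$, left $B'$-modules $Q'$ and $Q_j'$, and a left $\Lambda$-module $X = G' \otimes_{B'} Q'$. The modules $Y$ and $X$ are $K$-projective. Using Lemma \ref{mirror}, we may therefore represent $p$ and its mirror image by chain maps
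\[
(p_l) \colon Y \to \bigoplus_l \Pi_{n_l}, \qquad (p'_l) \colon X \to \bigoplus_l \Hom_\Lambda(\Pi_{n_l},\Lambda).
\]
They define a map of $\Lambda$-bimodules
\[
\psi \colon X \otimes_k Y \to \Lambda, \qquad \psi(\xi \otimes \eta) = \sum_l p_l'(\xi)\big(p_l(\eta)\big).
\]
By Lemma \ref{mirror}, the DGA
\[
\Gamma := \begin{pmatrix} B & G & G \otimes_\Lambda G' \\ 0 & \Lambda & G' \\ 0 & 0 & B' \end{pmatrix}
\]
is proper. Let $e_1,e_2,e_3$ be its diagonal idempotents. Using the multiplication maps, define a right and a left $\Gamma$-module by
\begin{align*}
\mathsf{R} &:= \Cone\big(Y \otimes_\Lambda e_2\Gamma \to Q \otimes_B e_1\Gamma\big)[-1], \\
\mathsf{L} &:= \Cone\big(\Gamma e_2 \otimes_\Lambda X \to \Gamma e_3 \otimes_{B'} Q'\big)[-1].
\end{align*}
Then $\mathsf{R}e_1 \simeq Q[-1]$ and $e_3\mathsf{L} \simeq Q'[-1]$, while the other components of $\mathsf{R}$ and $\mathsf{L}$ are acyclic. So $\mathsf{R}$ and $\mathsf{L}$ are finite. As $e_1\mathsf{L}$ and $e_2\mathsf{L}$ are acyclic, so is $\mathsf{R} \otimes_\Gamma \mathsf{L}$. Let $\varphi$ be the map of $\Gamma$-bimodules
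\[
\mathsf{L} \otimes_k \mathsf{R} \longrightarrow \Gamma e_2 \otimes_\Lambda X \otimes_k Y \otimes_\Lambda e_2\Gamma \xrightarrow{\ \psi\ } \Gamma e_2 \otimes_\Lambda e_2\Gamma \longrightarrow \Gamma,
\]
and set
\[
A := \begin{pmatrix} \Gamma & \mathsf{L} \\ \mathsf{R} & k \oplus (\mathsf{R} \otimes_\Gamma \mathsf{L}) \end{pmatrix}.
\]
The product of $\rho \in \mathsf{R}$ with $\ell \in \mathsf{L}$ is $\rho \otimes \ell$. All products in which an element of $\mathsf{L}$ is followed by one of $\mathsf{R}$ are computed with $\varphi$; for example $(\rho \otimes \ell)\rho' = \rho\,\varphi(\ell \otimes \rho')$. This is associative because $\varphi$ is a bimodule map. So $A$ is a proper DGA with $e_2Ae_2 = \Lambda$. We write $e_0$ for the idempotent in its lower right corner.
\end{cons}

\begin{prop} \label{bound}
If $N$ is a finite left $A$-module, then $h(\Pi_{n_j} \otimes_\Lambda e_2N) = O(b_j)$ as $j \to \infty$.
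\end{prop}

\begin{proof}
Put $N_i = e_iN$ and $N_\Gamma = N_1 \oplus N_2 \oplus N_3$. The definitions of $\mathsf{R}$ and $\mathsf{L}$ give triangles
\begin{gather}
\mathsf{R} \otimes_\Gamma N_\Gamma \longrightarrow Y \otimes_\Lambda N_2 \longrightarrow Q \otimes_B N_1 \longrightarrow, \label{tri1} \\
\Hom_{B'}(Q',N_3) \longrightarrow \Hom_\Lambda(X,N_2) \longrightarrow \Hom_\Gamma(\mathsf{L},N_\Gamma) \longrightarrow. \label{tri2}
\end{gather}
The pairing $\psi$ induces a map $\Psi \colon Y \otimes_\Lambda N_2 \to \Hom_\Lambda(X,N_2)$. The composite
\begin{equation} \label{through}
\mathsf{R} \otimes_\Gamma N_\Gamma \longrightarrow Y \otimes_\Lambda N_2 \xrightarrow{\ \Psi\ } \Hom_\Lambda(X,N_2) \longrightarrow \Hom_\Gamma(\mathsf{L},N_\Gamma)
\end{equation}
is the map induced by $\varphi$. Since $N$ is an $A$-module, it factors through $N_0$. So its rank on cohomology is at most $h(N_0)$.

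Fix $j$ and let $\Pi = \Pi_{n_j}$. Proposition \ref{compress} and its mirror image give maps
\begin{multline*}
\Pi \otimes_\Lambda N_2 \longrightarrow Q_j \Lt_B G \otimes_\Lambda N_2 \longrightarrow Y \otimes_\Lambda N_2 \xrightarrow{\ \Psi\ } \Hom_\Lambda(X,N_2) \\
\longrightarrow \RHom_\Lambda(G' \Lt_{B'} Q_j',N_2) \longrightarrow \Hom_\Lambda(\Pi^\tau,N_2) \cong \Pi \otimes_\Lambda N_2.
\end{multline*}
Let $\Theta$ be the induced endomorphism of $H^\ast(\Pi \otimes_\Lambda N_2)$. We estimate its rank in two ways.

Only the term $l = j$ of $\psi$ contributes to $\Theta$. So $\Theta$ is a composite of two endomorphisms, each induced by a map whose cone is built from $6n_j$ copies of $\Lambda$. Therefore
\[
\rk \Theta \geq h(\Pi \otimes_\Lambda N_2) - 12n_jh(N_2).
\]

For the upper bound, let $D$ be the kernel of the composite
\[
H^\ast(\Pi \otimes_\Lambda N_2) \to H^\ast(Q_j \Lt_B G \otimes_\Lambda N_2) \to H^\ast(Q_j \Lt_B N_1).
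\]
It has codimension at most $b_jh(N_1)$. By (\ref{tri1}), the image of $D$ in $H^\ast(Y \otimes_\Lambda N_2)$ lifts to $H^\ast(\mathsf{R} \otimes_\Gamma N_\Gamma)$. By (\ref{through}), a subspace $D' \subseteq D$ of codimension at most $h(N_0)$ maps to zero in $H^\ast\Hom_\Gamma(\mathsf{L},N_\Gamma)$. By (\ref{tri2}), the image of $D'$ in $H^\ast\Hom_\Lambda(X,N_2)$ comes from $H^\ast\Hom_{B'}(Q',N_3)$. Hence its image in $H^\ast\RHom_\Lambda(G' \Lt_{B'} Q_j',N_2)$ comes from $H^\ast\RHom_{B'}(Q_j',N_3)$, which has dimension at most $b_jh(N_3)$. Thus
\[
\rk \Theta \leq b_jh(N_1) + h(N_0) + b_jh(N_3).
\]
The two estimates together prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introproper}]
Let $A$ be as in Construction \ref{bigA} and put $M = M_0 \otimes_\Lambda e_2A$. The functor $-\Lt_\Lambda e_2A$ is fully faithful and preserves sums, so it reflects compactness. Hence $M$ is not perfect.

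Let $N$ be a finite left $A$-module. Since $b_j/n_j^2 \to 0$, Proposition \ref{bound} rules out the second alternative of Lemma \ref{dichotomy} for $e_2N$. So
\[
M \Lt_A N \simeq M_0 \otimes_\Lambda e_2N
\]
is finite. Taking $N = A$ shows that $M$ is finite.
\end{proof}

\begin{remark}
Dually, $\RHom_A(M,N)$ is finite for all $N \in \Dc(A)$. So $\Dp(A)$ is strictly smaller than the category $\Dc(A)^{\mathrm{lhf}}$ of left homologically finite objects of \cite{KS25}. By Lemma \ref{nilp}, this cannot happen for a fd DGA.
\end{remark}

\appendix

\section{A Free Bimodule} \label{app}

We keep the notation of Section \ref{nonrefl}. The idea is that $w$ is a tensor of infinite rank, while everything killed in passing to $W$ has finite rank modulo powers of $z$.

\begin{proof}[Proof of Lemma \ref{free}]
Let $\mathfrak{a}$ be the kernel of $\hS^0 \to O$. The bimodule $W$ is a localisation of the $O$-bimodule $\hS^1/(\mathfrak{a}\hS^1 + \hS^1\mathfrak{a})$, and localisation is exact. So it suffices to prove the following. If $p \geq 1$, and $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_p$ are two families in $\hS^0$ each of which is linearly independent in $O$, then
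\[
\xi := \sum_{t=1}^p \alpha_t w \beta_t \notin \mathfrak{a}\hS^1 + \hS^1\mathfrak{a}.
\]

By Lemma \ref{Sbasics}, $\hS^1$ has the topological basis $u^iz^m a z^{m'}v^j$. For $n \geq 1$ this identifies $\hS^1/(z^n\hS^1 + \hS^1z^n)$ with the completed tensor product $L \mathbin{\widehat\otimes} L'$, where
\[
L = k[[u]][z]/(z^n), \qquad L' = k[[v]][z]/(z^n).
\]
The left action of $\hS^0$ is on the factor $L$. There $u$ and $z$ act by multiplication, and $v$ sends $u^iz^m$ to $u^{i-1}z^{m+2}$ for $i > 0$ and to $0$ for $i = 0$. The right action on $L'$ is symmetric. An element has \emph{finite rank} if it lies in the algebraic tensor product $L \otimes L'$.

Embed $O$ in $k((u))[[z]]$ by $v \mapsto z^2/u$. Modulo $z^n$, the image $\bar\alpha$ of any $\alpha \in \hS^0$ lies in $u^{-n}L$, and $\alpha$ acts on $u^nL$ as multiplication by $\bar\alpha$. In particular $\mathfrak{a}$ kills the subspace $u^nL$, which has finite codimension. So the elements of $\mathfrak{a}\hS^1$ have finite rank in $L \mathbin{\widehat\otimes} L'$. Symmetrically, we embed $O$ in $k((v))[[z]]$ and write $\bar\beta$ for the image of $\beta$, and we find that the elements of $\hS^1\mathfrak{a}$ have finite rank.

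Choose $n$ and then $c \geq 1$ so large that, modulo $z^n$, the $\bar\alpha_t$ are linearly independent modulo $u^cL$ and the $\bar\beta_t$ are linearly independent modulo $v^cL'$. Choose $i_0$ such that $2i^2 \geq n$ and $2(i+1)^2 - n \geq 2i^2 + c$ for all $i \geq i_0$. Up to an element of finite rank, the image of $\xi$ is
\[
\xi' = \sum_{i \geq i_0} \sum_{t=1}^p \bar\alpha_t u^{2i^2} \otimes \bar\beta_t v^{2i^2+1}.
\]
For $l \geq i_0$, reduce the first factor modulo $u^{2l^2+c}$ and the second modulo $v^{2l^2+1+c}$. The terms with $i > l$ vanish. The left factors of the remaining terms are linearly independent: given a non-trivial relation, take the least $i$ which occurs and reduce modulo $u^{2i^2+c}$ to obtain a relation among the $\bar\alpha_t$ modulo $u^cL$. The right factors are independent for the same reason. So this reduction of $\xi'$ has rank $p(l - i_0 + 1)$. As $l$ is arbitrary, $\xi'$ does not have finite rank.
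\end{proof}

\end{document}
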